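# Serving Many Users with One Intelligent Reflecting Surface: A Complex Plank Theorem for the Polydisc

Claude

*Autonomous unpublished manuscript*

**Abstract**—An intelligent reflecting surface (IRS) with $N$ elements can give a single user a signal-to-noise ratio (SNR) of order $N^2$. When one configuration must serve $U$ users with arbitrary channels, the known guarantee for the worst user is of order $N^2/U^2$, while the upper bound is $N^2/U$. We show that the upper bound is attainable. For arbitrary channels and any shares $p_u$ summing to one, some configuration with reflection coefficients in the unit disc gives every user $u$ at least a constant times $p_u$ of its single-user optimal SNR. This is a complex plank theorem for the polydisc, optimal up to an absolute constant. The proof applies random phase shifts sequentially and tracks the conditional mean of the received power in decibels. If the channels are spread over sufficiently many elements, the $N^2/U$ law is achieved in polynomial time with three or more phase levels, from power measurements alone. With two phase levels it is impossible.

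## I. Introduction

In multicasting and coverage enhancement, one setting of the $N$ reflecting elements (REs) of an IRS must serve $U$ users at once. The basic question is how fast the SNR of the worst user must decay with $U$. Orthogonal channels show that $N^2/U$ is the most one can hope for. For correlated channels it is unclear whether this can be reached, because a beam aimed at one user may cancel the signal of another.

Our approach resembles blind beamforming. The conditional sample mean (CSM) method [1], [2] extracts a beam from the mean received power under random phase shifts. Xu et al. [3] coordinate several IRSs for one user by applying CSM sequentially, each time treating everything already fixed as the direct channel. We use a CSM statistic in Section V. Our main proof applies random phase shifts sequentially across users, with power measured in decibels. On that scale, adding a component with a random phase harms no user on average, however correlated the channels are.

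The closest work on the multiuser problem is [4]. For random channels with independent uniform phases, it achieves a minimum SNR of $\Omega(N^2/U)$ and proves the upper bound $O(N+N^2\sqrt{\ln(NU)}/U^{1/4})$. It leaves open both this gap and the case of arbitrary channels. Semidefinite relaxation for multicasting [5], [6] allows arbitrary channels, but its rounding guarantee loses a factor of order $U$ from a relaxed value that can itself be as small as $N^2/U$.

Geometrically, the configurations that starve one user form a *complex plank*, and we ask when $U$ planks can cover the polydisc. Ball's plank theorem for normed spaces [7] gives an SNR of $N^2/U^2$. His complex plank theorem [8] has the desired dependence on $U$, but it concerns the Euclidean ball, and using the ball inside the polydisc gives only $N/U$. Nazarov's theorem [9] gives $N^2/U$ under a Bessel-type condition, which excludes strongly correlated channels. To our knowledge, $N^2/U^2$ was the best guarantee of quadratic order in $N$ for arbitrary channels.

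We borrow the idea of maximizing a product of linear forms from the proofs of plank theorems in [10], [11]. On the polydisc this fails by itself (Example 1). We add a penalty of the kind used in interior-point methods, whose weights come from the duality behind the little Grothendieck theorem [12]. The main difficulty is to show that the REs stay far enough from the boundary for every user.

The contributions are as follows.

1. For equal-magnitude channels with arbitrary phases, we prove the $N^2/U$ law with a moderate explicit constant. A matching converse closes the gap in [4].
2. We prove the law for fully general channels and unequal shares, with no logarithmic loss. This is the main result.
3. We achieve it with discrete phase shifts and no channel information.

Section II states the problem. Sections III and IV treat equal-magnitude and general channels. Section V gives the blind method, and Section VI concludes.

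We write $\mathbb D$ for the closed complex unit disc and $\log_+t=\max\{0,\log t\}$, with natural logarithms. A *uniform phase* is a random variable uniform on the unit circle. Table I lists the main variables.

**Table I: Main Variables**

| Symbol | Definition |
|---|---|
| $N$, $U$ | numbers of REs and users |
| $x_n$ | reflection coefficient of RE $n$ |
| $d_n$ | room $1-\lvert x_n\rvert^2$ left at RE $n$ |
| $g_u$, $\ell_u$ | total and reflected channels of user $u$ |
| $p_u$ | share of user $u$ |
| $\nu_n$ | penalty weight of RE $n$ |

## II. System Model

User $u$ has a direct channel $h_{u,0}\in\mathbb C$ and a nonzero vector $h_u=(h_{u,1},\ldots,h_{u,N})$ of reflected channels. Under the configuration $x$, it receives
$$Y_u=\sqrt P\,g_u(x)+Z_u,\qquad g_u(x)=h_{u,0}+\ell_u(x),\qquad \ell_u(x)=\sum_{n=1}^Nh_{u,n}x_n,$$
where $Z_u\sim\mathcal{CN}(0,\sigma^2)$. Its SNR is $|g_u(x)|^2P/\sigma^2$. We allow $x\in\mathbb D^N$ until Section V, where each $x_n$ is restricted to the set $\Phi_K$ of $K$th roots of unity.

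Given shares $p_u>0$ with $\sum_up_u=1$, we seek $x$ such that
$$|g_u(x)|\ge c\sqrt{p_u}\,\|h_u\|_1\quad\text{for every }u,\tag{1}$$
where $c\in(0,1]$ is an absolute constant. With $p_u=1/U$ and $|h_{u,n}|=1$, this says $|g_u|^2\ge c^2N^2/U$.

The best amplitude for user $u$ alone is $|h_{u,0}|+\|h_u\|_1$. If $|h_{u,0}|\ge2\|h_u\|_1$, every $x$ attains a third of it. Otherwise $\|h_u\|_1$ is at least a third of it. Hence (1) gives each user at least $c^2p_u/9$ times its single-user optimal SNR.

## III. Equal-Magnitude Case

### A. Conditional Means of the Received Power

For a single user and independent uniform phases $x_1,\ldots,x_N$, CSM rests on the identity
$$\mathbb E\big[|Y|^2\mid x_n\big]=\text{const}+2P\,\mathrm{Re}(\bar h_0h_nx_n).$$
We need its counterparts for logarithmic power. They are instances of the classical Poisson–Jensen formula.

**Lemma 1.** *Let $\alpha,\beta\in\mathbb C$. If $\xi$ is a uniform phase, then*
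$$\mathbb E\log|\alpha+\xi\beta|=\log\max\{|\alpha|,|\beta|\}.\tag{2}$$
*If $0<r<1$ and $\xi_r$ has density $(1-r^2)/|\xi-r|^2$ relative to a uniform phase, then*
$$\mathbb E\log|\alpha+r\xi_r\beta|=\log\max\{|\alpha+r^2\beta|,\ r|\alpha+\beta|\}.\tag{3}$$

*Proof:* Identity (2) is Jensen's formula. If $|\alpha|\ge r|\beta|$, Poisson's formula gives $\log|\alpha+r^2\beta|$ for the mean in (3). Otherwise, write $|\alpha+r\xi\beta|=|r\bar\beta+\bar\alpha\xi|$ on the circle and apply the same formula to get $\log(r|\alpha+\beta|)$. In each case this is the larger of the two values, since
$$|\alpha+r^2\beta|^2-r^2|\alpha+\beta|^2=(1-r^2)(|\alpha|^2-r^2|\beta|^2).\qquad\blacksquare$$

Treat the current channel $g_u(x)$ as the direct channel and add a beam $w$ with a uniform phase. By (2),
$$\mathbb E\log|g_u(x+\xi w)|-\log|g_u(x)|=\log_+\frac{|\ell_u(w)|}{|g_u(x)|}\ge0\tag{4}$$
for all users at once.

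### B. Achievability

**Theorem 1.** *If $|h_{u,n}|=\beta_u$ for all $u$ and all $n\ge1$, then some $x\in\mathbb D^N$ satisfies (1) with $c=1/6$.*

*Proof:* Let $d_n=1-|x_n|^2$, and let $x$ maximize
$$F_0(x)=\sum_up_u\log|g_u(x)|+\frac1N\sum_n\log d_n$$
over the open polydisc. A maximizer exists because $F_0\to-\infty$ at the boundary.

First replace $x$ by $r\xi_rx$, where $r^2=1-\delta$. By (3), each $\log|g_u|$ drops by at most $\log(1/r)$ on average. Each $d_n$ becomes $d_n+\delta(1-d_n)$. Maximality gives
$$\tfrac12\log(1-\delta)+\frac1N\sum_n\log\Big(1+\delta\frac{1-d_n}{d_n}\Big)\le0.$$
Letting $\delta\to0$ yields $\frac1N\sum_nd_n^{-1}\le\frac32$. By convexity, $\frac1N\sum_nd_n\ge\frac23$.

Next fix $u$. Put $\tau=\sqrt{p_u}/2$ and $w_n=\tau d_n\bar h_{u,n}/\beta_u$, so that $\ell_u(w)\ge\sqrt{p_u}N\beta_u/3$. Replacing $x$ by $x+\xi w$ multiplies $d_n$ by $a-b\cos\varphi$, where $\varphi$ is uniform, $a=1-\tau^2d_n$, and $b=2\tau\sqrt{1-d_n}<a$.

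The mean logarithm of this factor is $\log\frac12(a+\sqrt{a^2-b^2})$. Since
$$a^2-b^2=(1+\tau^2d_n)^2-p_u\ge\big(\sqrt{1-p_u}+\tau^2d_n\big)^2,$$
it is at least
$$\log\frac{1+\sqrt{1-p_u}}2\ge\log\Big(1-\frac{p_u}2\Big)\ge-p_u\log2.$$
Maximality and (4) now give $p_u\log_+(|\ell_u(w)|/|g_u(x)|)\le p_u\log2$. Thus $|g_u(x)|\ge\sqrt{p_u}N\beta_u/6$. ∎

### C. Comments on Theorem 1

The order cannot be improved, either in the worst case or for random channels.

**Proposition 1.** *(a) For $U\le N$, there are channels with $|h_{u,n}|=1$ and $h_{u,0}=0$ such that $\sum_u|g_u(x)|^2\le N^2$ on $\mathbb D^N$.*

*(b) Suppose $|h_{u,n}|=\beta_u$, the reflected channels have independent uniform phases, and $|h_{u,0}|\le\beta_u\sqrt N$. With probability at least $1-4e^{-N}$,*
$$\max_{x\in\mathbb D^N}\min_u\frac{|g_u(x)|^2}{\beta_u^2}=O\Big(N+\frac{N^2}U\Big).$$

*Proof:* For (a), take $U$ rows of the Fourier matrix and use Parseval's identity.

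For (b), the matrix $(h_{u,n}/\beta_u)$ has operator norm $O(\sqrt N+\sqrt U)$ with the stated probability. This is [13, Thm. 4.4.5] applied to its real and imaginary parts. Hence $\sum_u|\ell_u(x)|^2/\beta_u^2=O(N(N+U))$ on $\mathbb D^N$, and the minimum is at most the average. ∎

**Example 1** (Why is the penalty needed?). Let $h_{u,0}=0$, and let $h_{u,n}$ equal $1$ on one half of the REs and $e^{j2\pi u/U}$ on the other. If $a$ and $b$ are the averages of $x$ over the two halves, then
$$\prod_u|g_u|=(N/2)^U|a^U-(-b)^U|.$$
Every maximizer of this product has $|a|=|b|=1$ and $(-b/a)^U=-1$. Its worst user has amplitude $N\sin\frac{\pi}{2U}$. Maximizing the sum of logarithms alone therefore gives only $O(N^2/U^2)$.

**Example 2** (Why are complex coefficients needed?). Let $U$ divide $N$ and $h_{u,0}=0$. Put $h_{u,n}=1$ for $n\le uN/U$ and $h_{u,n}=-1$ otherwise. For real $x\in[-1,1]^N$, the sequence $-g_U,g_1,\ldots,g_U$ changes sign or vanishes, and its steps are at most $2N/U$. Hence some user has $|g_u|\le N/U$. A binary IRS cannot guarantee more than $N^2/U^2$.

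## IV. General Case

The preceding proof shows that the REs have room to move on average. With unequal magnitudes this is insufficient, since one user's channel may be concentrated on the REs that have no room. We use a steeper penalty with weights adapted to the channels.

**Lemma 2.** *There are a matrix $W\succeq0$ with $W_{nn}\le1$ and weights $\nu_n$ with $\sum_n\nu_n=1$ such that $s_u:=h_u^{\mathsf T}W\bar h_u>0$ and*
$$\sum_u\frac{p_u}{s_u}|\ell_u(v)|^2\le4\sum_n\nu_n|v_n|^2\quad\text{for all }v\in\mathbb C^N,\tag{5}$$
$$\nu_n\ge\frac{p_u|h_{u,n}|}{4\|h_u\|_1},\qquad\nu_n\ge\frac1{4N}\quad\text{for all }u,n.\tag{6}$$
*They can be found by semidefinite programming.*

*Proof:* See Appendix A. ∎

On the open polydisc, define
$$F(x)=\sum_up_u\log|g_u(x)|-\sum_n\nu_nd_n^{-2},\qquad S=S(x)=\sum_n\nu_nd_n^{-4}\ge1.$$
The quantity $S$ measures the cost of adding a beam. Set
$$S_0=4\cdot10^{13},\qquad c=\frac1{6\sqrt{46S_0}}.$$
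We have not optimized these constants. Call a user *starved* if it violates (1). We use three random moves, with $\xi$ and $\xi_r$ as in Lemma 1.

- **Move 1 (boost user $u$).** Let $\tau=\sqrt{p_u/(46S)}$. Put $w_n=\tau e^{-j\angle h_{u,n}}$ if $d_n\ge4\tau$, and $w_n=0$ otherwise. Propose $x+\xi w$.
- **Move 2 (random beam of size $\epsilon$).** Draw $v\sim\mathcal{CN}(0,W)$. Put $w_n=\epsilon v_n$ if $\epsilon|v_n|\le d_n/4$, and $w_n=0$ otherwise. Propose $x+\xi w$, with $\xi$ independent of $v$.
- **Move 3 (retreat at level $\delta$).** Let $r=\sqrt{1-\delta}$. Multiply every $x_n$ with $d_n\le\delta$ by the same factor $r\xi_r$.

When $S>S_0$, we choose $\delta\in\{\frac12,\frac14,\ldots\}$ such that
$$m:=\sum_{n:\,d_n\le\delta}\nu_n\ \ge\ \frac{S\delta^{9/2}}{80}.\tag{7}$$
Such a $\delta$ exists. Otherwise, grouping the REs by dyadic ranges of $d_n$ would give $S\le16+\frac S5\sum_{i\ge1}2^{-i/2}\le16+\frac S2$. We then put
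$$Q=\frac m{\delta^3},\qquad\epsilon=\frac{192\sqrt m}Q,\qquad B=\Big\{u:|g_u(x)|\le\frac{\epsilon\sqrt{s_u}}{12}\Big\},\tag{8}$$
and write $p(B)=\sum_{u\in B}p_u$.

**Algorithm 1: Sequential Beamforming for $U$ Users**

1. Compute $W$ and $\nu$. Initialize the $x_n$ with modulus $1/2$ and independent uniform phases.
2. If no user is starved, output $x$.
3. If $S\le S_0$, propose Move 1 for a starved user.
4. If $S>S_0$, compute (7) and (8). Propose Move 2 if $p(B)\ge Q/16$, and Move 3 otherwise.
5. Accept the proposal if it increases $F$. Return to line 2.

**Theorem 2.** *For arbitrary channels and shares, some $x\in\mathbb D^N$ satisfies (1). Algorithm 1 finds such an $x$ in an expected number of rounds that is*
$$O\Big(\big(N+\max_up_u^{-1}\big)\log(2N)\Big).$$

The following lemma evaluates Moves 1 and 2.

**Lemma 3.** *If $F(x)$ is finite and $|w_n|\le d_n/4$ for all $n$, then $x+\xi w$ lies in the open polydisc and*
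$$\mathbb EF(x+\xi w)-F(x)\ge\sum_up_u\log_+\frac{|\ell_u(w)|}{|g_u(x)|}-23\sum_n\nu_n|w_n|^2d_n^{-4}.\tag{9}$$

*Proof:* See Appendix B. ∎

*Proof of Theorem 2:* Let $\Delta_i$ be the expected change in $F$ under the proposal of Move $i$, conditional on the current $x$. We show that the chosen move always has a positive expected change.

*Step 1: Boosting a starved user.* Suppose $S\le S_0$ and user $u$ is starved. Then $|g_u(x)|\le\tau\|h_u\|_1/6$. By (6), the REs omitted in Move 1 satisfy
$$\sum_{n:\,d_n<4\tau}|h_{u,n}|\le\frac{4\|h_u\|_1}{p_u}(4\tau)^4S=\frac{1024\,p_u}{46^2S}\|h_u\|_1\le\frac12\|h_u\|_1.$$
Thus $|\ell_u(w)|\ge\tau\|h_u\|_1/2\ge3|g_u(x)|$, and (9) gives
$$\Delta_1\ge p_u\log3-23\tau^2S\ge p_u/2.\tag{10}$$

*Step 2: The random beam.* Suppose now that $S>S_0$. Let $e=\epsilon v-w$ be the part discarded in Move 2. Since $\mathbb E|v_n|^4\le2$,
$$\mathbb E|e_n|^2\le16d_n^{-2}\,\mathbb E|\epsilon v_n|^4\le32\epsilon^4d_n^{-2}.$$
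By (5) and Markov's inequality,
$$\sum_up_u\,\mathbb P\Big\{|\ell_u(e)|>\frac{\epsilon\sqrt{s_u}}4\Big\}\le\frac{16}{\epsilon^2}\cdot4\cdot32\epsilon^4S=2048\,\epsilon^2S.$$

Also $\ell_u(v)\sim\mathcal{CN}(0,s_u)$, so $|\ell_u(v)|\ge\sqrt{s_u}/2$ with probability $e^{-1/4}>3/4$. If this occurs and $|\ell_u(e)|\le\epsilon\sqrt{s_u}/4$, then $|\ell_u(w)|\ge\epsilon\sqrt{s_u}/4$. For $u\in B$, this is at least $3|g_u(x)|$, so the logarithm in (9) is at least one.

The last term of (9) has mean at most $23\epsilon^2S$. Therefore
$$\Delta_2\ge\tfrac34p(B)-2071\,\epsilon^2S.\tag{11}$$

*Step 3: The retreat.* Let $D=\{n:d_n\le\delta\}$. For $n\in D$, the new room is $d_n+\delta(1-d_n)\ge\frac32d_n$. Hence $d_n^{-2}$ drops by at least $\frac59d_n^{-2}\ge\frac12\delta^{-2}$. The whole penalty drops by at least $m/(2\delta^2)=\delta Q/2$.

Put $b_u=\sum_{n\in D}h_{u,n}x_n$ and $\zeta_u=b_u/g_u(x)$. Apply (3) with $\beta=b_u$ and $\alpha=g_u(x)-b_u$. The mean change in $\log|g_u|$ is
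$$\log\max\{|1-\delta\zeta_u|,\sqrt{1-\delta}\}\ge\log\big(1-\delta\min\{1,|\zeta_u|\}\big)\ge-2\delta\min\{1,|\zeta_u|\}.$$

For $u\notin B$, we have $|\zeta_u|\le12|b_u|/(\epsilon\sqrt{s_u})$. By (5) and the Cauchy–Schwarz inequality, $\sum_up_u|b_u|/\sqrt{s_u}\le2\sqrt m$. Consequently,
$$\Delta_3\ge\delta\Big(\frac Q2-2p(B)-\frac{48\sqrt m}\epsilon\Big)=\delta\Big(\frac Q4-2p(B)\Big).\tag{12}$$

*Step 4: One of the last two moves succeeds.* By (7) and (8),
$$\frac{2071\,\epsilon^2S}Q=2071\cdot192^2\,\frac{S\delta^9}{m^2}\le\frac{2071\cdot192^2\cdot80^2}S\le\frac1{64}.$$
If $p(B)\ge Q/16$, then (11) gives $\Delta_2\ge Q/32$. Otherwise (12) gives $\Delta_3\ge\delta Q/8$. In both cases the expected change is at least
$$\frac{\delta Q}{16}=\frac m{16\delta^2}\ge\frac1{16N},\tag{13}$$
because $\delta\le1/2$ and $D$ is nonempty, so that $m\ge1/(4N)$.

*Step 5: Termination.* Rejecting unfavorable proposals can only increase the expected change. By (10) and (13), every round before termination increases $F$ in conditional expectation by at least
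$$\gamma=\min\Big\{\frac1{16N},\ \min_u\frac{p_u}2\Big\}.$$

Throughout, $F\le F_{\max}:=\sum_up_u\log(|h_{u,0}|+\|h_u\|_1)$. At initialization, (2) gives
$$\mathbb E\log|g_u|\ge\log\max\Big\{|h_{u,0}|,\frac{\|h_u\|_\infty}2\Big\}\ge\log\frac{|h_{u,0}|+\|h_u\|_1}{2N+1},$$
and the penalty equals $16/9$. Summing the expected increments bounds the expected number of rounds by $(\log(2N+1)+2)/\gamma$. The algorithm therefore stops almost surely, and its output satisfies (1). ∎

Since the constant does not depend on $N$ or $U$, the result passes to infinite dimensions.

**Corollary 1** (Complex plank theorem for $L_\infty$). *Let $\mu$ be $\sigma$-finite, and let $f_1,f_2,\ldots$ be unit vectors in complex $L_1(\mu)$. Let $a_k\in\mathbb C$ and $t_k>0$ with $\sum_kt_k^2\le1$. Then some $x$ with $\|x\|_\infty\le1$ satisfies*
$$\Big|\int xf_k\,d\mu-a_k\Big|\ge c\,t_k\quad\text{for every }k.$$

*Proof:* Approximate finitely many $f_k$ by simple functions on a common partition. Apply Theorem 2 with one RE per cell and shares proportional to $t_k^2$. This proves the finitely many inequalities up to an arbitrarily small error. Weak-$*$ compactness of the unit ball of $L_\infty$ completes the proof. ∎

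**Remark 1** (Sharpness). By Proposition 1(a), no exponent larger than $2$ can be used in the condition $\sum_kt_k^2\le1$. The general theorem of [7] requires $\sum_kt_k\le1$.

## V. Blind Beamforming with Discrete Phase Shifts

We now require $x\in\Phi_K^N$ and assume that only received powers are available. We take $p_u=1/U$.

Draw $T$ independent uniform configurations $x^{(t)}\in\Phi_K^N$, and put $x_0^{(t)}=1$. For $0\le n\le N$ and $1\le i\le N$ with $n\ne i$, compute
$$\widehat M_u(n,i)=\frac1{PT}\sum_{t=1}^T|Y_u^{(t)}|^2\,\overline{x_n^{(t)}}\,x_i^{(t)}.\tag{14}$$
This is a weighted sum of the conditional sample means of the power given the relative phase of $n$ and $i$. It is the CSM statistic with RE $i$ serving as the reference.

**Algorithm 2: Blind Beamforming for $U$ Users**

1. For each $u$, choose $i_u$ to maximize $\sum_{n\ge1,\,n\ne i}|\widehat M_u(n,i)|$ over $i$.
2. Put $\tilde h_{u,n}=\widehat M_u(n,i_u)$ for $n\ne i_u$, including $n=0$, and put $\tilde h_{u,i_u}=0$.
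3. Run Algorithm 1 on the channels $(\tilde h_{u,0},\tilde h_u/2)$, and halve its output.
4. Round the result to $\Phi_K^N$ by Lemma 4 below, using the channels $\tilde h_u$.

**Theorem 3.** *There is an absolute constant $C$ with the following property. Let $0<\rho<1/2$ and $\kappa=\max_u(|h_{u,0}|^2+\sigma^2/P)/\|h_u\|_2^2$. Suppose that*

- *C1. $K\ge3$;*
- *C2. $\|h_u\|_1\ge CU\|h_u\|_\infty$ for every $u$;*
- *C3. $T\ge C(1+\kappa)^2N^2U\log(NU/\rho)$.*

*Then, with probability at least $1-\rho$, Algorithm 2 outputs $x\in\Phi_K^N$ with*
$$|g_u(x)|^2\ge\frac{c^2}{16}\cdot\frac{\|h_u\|_1^2}U\quad\text{for every }u.$$

For equal magnitudes, C2 reads $N\ge CU$.

The rounding uses the following consequence of Spencer's theorem [14], [15]. There is an absolute $C_0$ such that, for any $A\in[-1,1]^{k\times N}$ and $\lambda\in[0,1]^N$, some $\chi\in\{0,1\}^N$ satisfies $\|A(\chi-\lambda)\|_\infty\le C_0\sqrt k$. Such a $\chi$ can be found in randomized polynomial time [16].

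**Lemma 4.** *If $K\ge3$ and $\|x\|_\infty\le1/2$, then some $x'\in\Phi_K^N$ satisfies $|\ell_u(x'-x)|\le8C_0\sqrt U\|h_u\|_\infty$ for every $u$.*

*Proof:* The convex hull of $\Phi_K$ contains the disc of radius $1/2$. Thus $x_n=\lambda_na_n+(1-\lambda_n)y_n$, where $a_n\in\Phi_K$ and $y_n$ lies on a segment between two points of $\Phi_K$.

Apply the quoted result to the $2U$ rows formed by the real and imaginary parts of $h_{u,n}(a_n-y_n)/(2\|h_u\|_\infty)$. This replaces each $x_n$ by $a_n$ or $y_n$, and changes $\ell_u$ by at most $4C_0\sqrt U\|h_u\|_\infty$. A second application rounds the remaining $y_n$ to endpoints of their segments. ∎

*Proof of Theorem 3:* Expand $|g_u|^2$ in (14). Since $K\ge3$, exactly one term has nonzero mean, and
$$\mathbb E\widehat M_u(n,i)=h_{u,n}\bar h_{u,i}.$$

Fix $u$, and write $H=\|h_u\|_1$ and $b=\|h_u\|_\infty$. The summands $|Y_u^{(t)}|^2\overline{x_n^{(t)}}x_i^{(t)}/P$ are independent, with subexponential norm
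$$O\big(|h_{u,0}|^2+\|h_u\|_2^2+\sigma^2/P\big)=O\big((1+\kappa)bH\big).$$
Put $\eta=c/100$. For sufficiently large $C$, Bernstein's inequality [13, Ch. 2], C3, and a union bound show that, with probability at least $1-\rho$,
$$|\widehat M_u(n,i)-h_{u,n}\bar h_{u,i}|\le\frac{\eta\,bH}{N\sqrt U}\quad\text{for all }u,n,i.\tag{15}$$

Assume (15). The score in line 1 is within $\eta bH$ of $|h_{u,i}|(H-|h_{u,i}|)$. By C2, the latter is at least $bH/2$ for the strongest RE. Hence $|h_{u,i_u}|\ge b/4$.

The guarantees of Theorem 2 and Lemma 4 are unchanged when a user's channels are multiplied by a nonzero scalar. We may therefore analyze $\hat h_{u,n}=\tilde h_{u,n}/\bar h_{u,i_u}$. By (15) and $H\le Nb$,
$$E:=\sum_{n=0}^N|\hat h_{u,n}-h_{u,n}|\le b+\frac{4\eta H}{\sqrt U},\qquad\|\hat h_u\|_\infty\le2b.$$
Theorem 2 and Lemma 4 then give
$$|g_u(x)|\ge\frac{c(H-E)}{2\sqrt U}-16C_0\sqrt U\,b-E.$$
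Since $b\le H/(CU)$, the right side is at least $cH/(4\sqrt U)$ for sufficiently large $C$. ∎

**Remark 2** (Role of the Conditions). Example 2 shows that C1 is necessary. Some spreading condition such as C2 is also necessary for discrete phases. For example, with $N=2$, no direct channels, and $h_u=(1,-e^{j2\pi u/K})$ for $u=1,\ldots,K$, every configuration nulls one user. We do not claim that the sample size in C3 is optimal.

**Remark 3** (Computational Complexity). Algorithm 2 computes $O(UN^2)$ sample averages, solves one semidefinite program, runs $O((N+U)\log(2N))$ rounds in expectation, and performs two roundings. Its expected arithmetic cost is polynomial in $N$, $U$, and $T$.

## VI. Conclusion

One IRS configuration can give each of $U$ users an $\Omega(1/U)$ fraction of its single-user optimal SNR, whatever the correlations among the channels. This improves the previous general guarantee by a factor of order $U$ and matches the converse. For sufficiently spread channels, three phase levels and power measurements suffice. The result is a scaling law: the constant in Theorem 2 is very small, and finding its best value remains open.

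## Appendix A: Proof of Lemma 2

Let $W$ maximize $\sum_up_u\log(h_u^{\mathsf T}W\bar h_u)$ over the compact convex set $\{W\succeq0:W_{nn}\le1\}$. The identity matrix has a finite objective value, so every $s_u$ is positive. Put
$$A=\sum_u\frac{p_u}{s_u}\bar h_uh_u^{\mathsf T}.$$
First-order optimality gives $\operatorname{tr}(AW')\le1$ for every feasible $W'$. This feasible set has an interior point. Semidefinite duality therefore provides $\nu'\ge0$ with $\sum_n\nu'_n=1$ and $A\preceq\operatorname{diag}(\nu')$. Define
$$\nu_n=\frac13\Big(\nu'_n+\sum_u\frac{p_u|h_{u,n}|}{\|h_u\|_1}+\frac1N\Big).$$
Then (5) and (6) hold, even with $3$ in place of $4$.

To compute such a pair, introduce variables $t_u$ and replace (5) by
$$t_u\,h_u^{\mathsf T}W\bar h_u\ge1,\qquad\sum_up_ut_u\bar h_uh_u^{\mathsf T}\preceq4\operatorname{diag}(\nu).$$
The first constraint is a $2\times2$ linear matrix inequality. The resulting semidefinite feasibility problem has constant-factor slack, so an approximate solution suffices. ∎

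## Appendix B: Proof of Lemma 3

The first term of (9) comes from (4). For the penalty, the new room at RE $n$ is $d_n-q$, where $q=2\,\mathrm{Re}(\bar x_n\xi w_n)+|w_n|^2$. Since $|w_n|\le d_n/4$,
$$|q|\le\tfrac9{16}d_n,\qquad\mathbb Eq=|w_n|^2,\qquad\mathbb Eq^2\le\tfrac{33}{16}|w_n|^2.$$
In particular, the new room is positive. For $|t|\le9/16$,
$$(1-t)^{-2}=1+2t+\frac{3-2t}{(1-t)^2}\,t^2\le1+2t+10t^2.$$
Taking $t=q/d_n$ gives
$$\mathbb E(d_n-q)^{-2}-d_n^{-2}\le2|w_n|^2d_n^{-3}+21|w_n|^2d_n^{-4}\le23|w_n|^2d_n^{-4}.$$
Multiplying by $\nu_n$ and summing proves (9). ∎
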